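\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tK}{\tilde{\mathcal{K}}}
\newcommand{\Um}{\overline{U}^m}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\de}{\,\mathrm{d}}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A short existence proof for energy-variational solutions\\ to abstract evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

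\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eiter, Lasarzik and \'Sliwi\'nski on the global existence of energy-variational solutions to abstract evolution equations.
Each approximate solution is tested with only finitely many time-independent functions.
A time step then reduces to separating a point from a convex set in $\R^m$, and compactness reduces to Helly's theorem for monotone real functions.
Several assumptions of the original theorem, among them the compact embedding, turn out to be superfluous.
We also clarify in which sense the initial energy is attained when the energy grows only linearly.

\medskip\noindent
\textit{Keywords:} energy-variational solutions, global existence, theorem of the alternative.\\
\textit{MSC 2020:} 35A01, 35A15, 35D99.
\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Leray~\cite{Ler34}, the equations of fluid dynamics have been solved for large data by weakening the notion of solution.
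For inviscid flows, the energy bound is too weak to pass to the limit in the nonlinear terms.
DiPerna and Majda~\cite{DM87} recorded the resulting defect in a measure, while Lions~\cite[Sec.~4.4]{Lio96} replaced the equation with an inequality.
\emph{Energy-variational solutions} record the defect in a single real function of time.
They were constructed for incompressible fluids in~\cite{Las24}, for hyperbolic conservation laws in~\cite{EL24}, and for abstract equations with a strictly convex, superlinear energy in~\cite{ALR24}.
Their relation to measure-valued solutions is studied in~\cite{Las25,ELW26}.

Eiter, Lasarzik and \'Sliwi\'nski~\cite[Theorem~2.13]{ELS26} extended this existence theory to convex energies of linear growth.
Given Banach spaces $\Y\hookrightarrow\V$, they consider the problem
\begin{equation}\label{eq:problem}
\partial_t U+A(t,U)=0\quad\text{in }\Y^*\text{ for }t\in(0,T),
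\qquad U(0)=U_0\in\V^*,
\end{equation}
with an energy $\E$ and a dissipation potential $\Psi$.
They find a state $U$ and a function $E\geq\E(U)$ such that
\begin{equation}\label{eq:envar}
\big[E-\langle U,\Phi\rangle\big]\Big|_s^t
+\int_s^t\langle U,\partial_t\Phi\rangle+\Psi(r,U)-\langle A(r,U),\Phi\rangle
+\K(\Phi)\big[\E(U)-E\big]\de r\leq0
\end{equation}
for all admissible $\Phi\in\mathcal C^1([0,T];\Y)$.
The \emph{regularity weight} $\K$ only has to make the integrand lower semicontinuous in $U$.
Convexity is required for a second weight $\tK$, which does not appear in~\eqref{eq:envar}.

The proofs in~\cite{EL24,ALR24,ELS26} solve an infinite-dimensional saddle-point problem in every time step by means of a minimax theorem.
In~\cite{ELS26}, the discrete inequalities are then tested with interpolants of time-dependent functions and summed by parts.
Compactness comes from estimates in $\BV([0,T];\Y^*)$ and a vector-valued Helly theorem.
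The limit inequality is first obtained in a distributional form in time, and a lemma from~\cite{EL24} converts it into~\eqref{eq:envar}.

The purpose of this article is to prove the same theorem without these tools.
For a constant test function, \eqref{eq:envar} says that a certain real function of time is nonincreasing.
We ask the $m$-th approximate solution to satisfy only $m$ conditions of this kind, and only up to a small error.
A time step is then a system of $m$ strict convex inequalities, which we solve by separation in $\R^m$.
The same conditions provide monotone real functions, so the classical Helly theorem gives convergence at every time, and Fatou's lemma gives~\eqref{eq:envar} for constant $\Phi$ directly.
Time-dependent test functions enter only at the end, through a Riemann sum.

We keep several ideas from~\cite{EL24,ALR24,ELS26}: the implicit form of the discrete inequality, the comparison with an element of $\partial\E^*(\Phi)$, and the way the weights are used.
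The separation argument is the theorem of the alternative of Fan, Glicksberg and Hoffman~\cite{FGH57}, an elementary relative of the minimax theorem, and we include its proof.
The restriction to finitely many test functions is borrowed from Galerkin's method, and the use of Helly's theorem is familiar from rate-independent systems~\cite{MR15}.

The theorem in~\cite{ELS26} also asserts that $E(0+)=\E(U_0)$, while the definition of a solution leaves the value $E(0)$ free.
For superlinear energies we obtain $E(0)=E(0+)=\E(U_0)$.
For energies of linear growth we obtain one solution with $E(0)=\E(U_0)$ and, by adding a constant to $E$, one with $E(0+)=\E(U_0)$.
This proves the theorem as stated.
The last step of the proof in~\cite{ELS26} suggests that both equalities can always be achieved at once, but a one-dimensional example shows that they cannot.

\paragraph{Outline}
Section~\ref{sec:abstract} contains the assumptions, the solution concept, and the existence theorem with its complete proof.
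Section~\ref{sec:examples}, which the proof does not use, gives three examples that delimit the statement.

\paragraph{Notation}
We write $\dom\E=\{\E<\infty\}$, and $\partial\E^*$ is the subdifferential of the convex conjugate of $\E$.
Banach spaces are regarded as subspaces of their biduals.
If $\E$ is proper, convex and lower semicontinuous on $\V^*$, the Fenchel equivalence~\cite[Proposition~2.33]{BP12} states that, for $\Phi\in\V$ and $\zeta\in\V^*$,
\begin{equation}\label{eq:fenchel}
\zeta\in\partial\E^*(\Phi)
\quad\Longleftrightarrow\quad
\zeta\text{ minimizes }\E-\langle\cdot,\Phi\rangle.
\end{equation}
We call $\E$ superlinear if $\E(U)/\|U\|_{\V^*}\to\infty$ as $\|U\|_{\V^*}\to\infty$.
The space $L^\infty_{w^*}(0,T;\V^*)$ consists of the essentially bounded, weakly* measurable functions.
Functions in $\BV$ are defined at every point of $[0,T]$ and have finite pointwise variation $|\cdot|_{\mathrm{TV}}$.

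\section{Energy-variational solutions in an abstract setting}\label{sec:abstract}

\subsection{Assumptions}

Let $\E\colon\V^*\to[0,\infty]$ be proper and let $\Psi\colon[0,T]\times\V^*\to\R\cup\{\infty\}$.
Set $\dom\Psi:=\bigcap_{t}\dom\Psi(t,\cdot)$ and $\D:=\dom\E\cap\dom\Psi$, and let $A\colon[0,T]\times\D\to\Y^*$.
For $\Phi\in\Y$ we abbreviate
\[
L_\Phi(U):=\E(U)-\langle U,\Phi\rangle,
\qquad
G_\Phi(t,U):=\Psi(t,U)-\langle A(t,U),\Phi\rangle,
\]
with $G_\Phi(t,U):=\infty$ for $U\notin\D$.
Both expressions are affine in $\Phi$.
We assume the following.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1}
The Banach spaces $\Y$ and $\V$ are separable, and $\Y\hookrightarrow\V$ is continuous and dense.
\item\label{A2}
The energy $\E$ is convex and weakly* lower semicontinuous, and $\E\geq\alpha\|\cdot\|_{\V^*}-\beta$ for some $\alpha>0$ and $\beta\geq0$.
\item\label{A3}
The maps $\Psi$ and $A$ are measurable in $t$.
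For each $\Phi\in\Y\cap\dom\partial\E^*$ there is $\zeta\in\partial\E^*(\Phi)\cap\dom\Psi$ with $G_\Phi(t,\zeta)=0$ for all $t$.
\item\label{A4}
There is a continuous $\K\colon\Y\to[0,\infty)$ such that, for each $\Phi\in\Y$ and a.a.~$t$, the function $G_\Phi(t,\cdot)+\K(\Phi)\E$ is weakly* lower semicontinuous on the sublevel sets of $\E$.
\item\label{A5}
There is $\tK\colon\Y\to[0,\infty)$ such that, for each $\Phi\in\Y$ and a.a.~$t$, the function $G_\Phi(t,\cdot)+\tK(\Phi)\E$ is convex on the convex set $\D$.
For each $R>0$ there is $c_R\geq0$ such that, for $\|\Phi\|_\Y\leq R$ and a.a.~$t$,
\begin{equation}\label{eq:lower}
G_\Phi(t,\cdot)\geq-c_R(\E+1)\quad\text{on }\D.
\end{equation}
\end{enumerate}
Since $\Y$ is separable and $G_\Phi$ is continuous in $\Phi$, the exceptional times in~\eqref{eq:lower} can be chosen independently of $\Phi$.

\begin{remark}\label{rem:assumptions}
These are the assumptions of~\cite{ELS26} without the conditions that we do not need.
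There, in addition, the embedding is compact, both weights are bounded on bounded sets, $\tK$ is convex and continuous, and the function in~\ref{A5} is lower semicontinuous.
The lower bound is stated there for $G_\Phi+\tK(\Phi)\E$, which gives~\eqref{eq:lower} because $\tK$ is bounded on balls.

We have made two conventions explicit: $\alpha$ is positive, and lower semicontinuity refers to the extension by $\infty$ outside $\dom\Psi$.
The second is void if $\Psi$ is finite.
The proof in~\cite{ELS26} uses both, and the theorem is false if either is dropped, see Examples~\ref{ex:alpha} and~\ref{ex:lsc}.
\end{remark}

\subsection{Definition of energy-variational solutions}

The solution concept is that of~\cite[Definition~2.1]{ELS26}.

\begin{definition}\label{def:solution}
An \emph{energy-variational solution} to~\eqref{eq:problem} is a pair of functions
$U\in L^\infty_{w^*}(0,T;\V^*)\cap\BV([0,T];\Y^*)$ and $E\in\BV([0,T])$ with $U(0)=U_0$ and $\E(U)\leq E$ a.e., such that~\eqref{eq:envar} holds for every $\Phi\in\mathcal C^1([0,T];\Y)$ with values in $\dom\partial\E^*$ and for a.a.~$s<t$, including $s=0$.
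\end{definition}

\begin{remark}
Assumption~\ref{A3} gives measurability in $t$ only for fixed $U$, and the integrand of~\eqref{eq:envar} is tacitly taken to be measurable in~\cite{ELS26}.
To avoid a further hypothesis, we read the integral as an upper integral, that is, as the infimum of the integrals of all integrable majorants.
For a measurable integrand this is the Lebesgue integral, and the proof below is the same in either case.
\end{remark}

\subsection{A convex set of test functions}

The domain of a subdifferential need not be convex. We therefore work with
\[
\Y_0:=\{\Phi\in\Y\mid L_\Phi(U)\to\infty\text{ as }\|U\|_{\V^*}\to\infty\}.
\]
This set is convex, it contains a ball around $0$ by~\ref{A2}, and it equals $\Y$ if $\E$ is superlinear.

\begin{lemma}\label{lem:test}
The closure $\overline{\Y}_0$ contains $\Y\cap\dom\partial\E^*$.
For each $\Phi\in\Y_0$, the function $L_\Phi$ has a minimizer $\zeta\in\D$ with $G_\Phi(\cdot,\zeta)=0$.
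\end{lemma}

\begin{proof}
If $\Phi\in\Y\cap\dom\partial\E^*$, then $L_\Phi\geq-\E^*(\Phi)>-\infty$.
Hence $L_{\theta\Phi}=\theta L_\Phi+(1-\theta)\E$ shows that $\theta\Phi\in\Y_0$ for all $\theta\in(0,1)$.
If $\Phi\in\Y_0$, the sublevel sets of $L_\Phi$ are weakly* compact, so $L_\Phi$ has a minimizer.
By~\eqref{eq:fenchel}, we have $\Phi\in\dom\partial\E^*$, and the element $\zeta$ from~\ref{A3} is a minimizer as well.
\end{proof}

\subsection{Existence of energy-variational solutions}

\begin{theorem}\label{thm:main}
Assume~\ref{A1}--\ref{A5} and let $U_0\in\dom\E$.
Then~\eqref{eq:problem} has an energy-variational solution with $E(0+)=\E(U_0)$.

More precisely, there is a solution $(U,E)$ with $E(0)=\E(U_0)$ that satisfies~\eqref{eq:envar} for all $0\leq s<t\leq T$.
The number $\delta:=\E(U_0)-E(0+)$ is nonnegative, $(U,E+\delta)$ is also a solution, and $\delta=0$ if $\E$ is superlinear.
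\end{theorem}

We first construct approximate solutions and then pass to the limit.

\subsubsection{Construction of approximate solutions}

\begin{lemma}[One time step]\label{lem:step}
Let $\Phi_1,\dots,\Phi_m\in\Y_0$, and let $I\subset[0,T]$ be an interval with $|I|\,\tK(\Phi_i)\leq1$ for all $i$.
For every $W\in\dom\E$ and $\varepsilon>0$ there is $V\in\D$ such that
\[
f_i(V):=L_{\Phi_i}(V)-L_{\Phi_i}(W)+\int_I G_{\Phi_i}(r,V)\de r<\varepsilon,
\qquad i=1,\dots,m.
\]
\end{lemma}

\begin{proof}
Up to an affine function, $f_i$ equals
\[
\big(1-|I|\,\tK(\Phi_i)\big)\E+\int_I G_{\Phi_i}(r,\cdot)+\tK(\Phi_i)\E\de r.
\]
So $f_i\colon\D\to(-\infty,\infty]$ is convex by~\ref{A5}, and hence the set
\[
S:=\{y\in\R^m\mid\text{there is }V\in\D\text{ with }f_i(V)<y_i\text{ for all }i\}
\]
is convex.
Given $\lambda_i\geq0$ with $\sum_i\lambda_i=1$, let $\zeta$ be the minimizer from Lemma~\ref{lem:test} for $\Phi=\sum_i\lambda_i\Phi_i$.
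The function $G_{\Phi_i}(\cdot,\zeta)=-G_{2\Phi-\Phi_i}(\cdot,\zeta)$ is essentially bounded by~\eqref{eq:lower}.
Thus every $f_i(\zeta)$ is finite, so that $S\neq\emptyset$, and
\begin{equation}\label{eq:average}
\sum_i\lambda_if_i(\zeta)=L_\Phi(\zeta)-L_\Phi(W)\leq0.
\end{equation}

Suppose that $(\varepsilon,\dots,\varepsilon)\notin S$.
Separation gives $\lambda\in\R^m\setminus\{0\}$ with $\lambda\cdot y\geq\varepsilon\sum_i\lambda_i$ for all $y\in S$.
Since $S+[0,\infty)^m\subset S$, all $\lambda_i$ are nonnegative, and we normalize $\sum_i\lambda_i=1$.
Taking the corresponding $\zeta$ and letting $y_i\searrow f_i(\zeta)$, we obtain $\sum_i\lambda_if_i(\zeta)\geq\varepsilon$, which contradicts~\eqref{eq:average}.
\end{proof}

Fix a dense sequence $(\Phi_i)_{i\geq1}$ in $\Y_0$ with $\Phi_1=0$.
For $m\in\N$, choose a step size $\tau=\tau_m$ with
\[
T/\tau\in\N,
\qquad
\tau\max\{m,\,2c_1,\,\tK(\Phi_1),\dots,\tK(\Phi_m)\}\leq1.
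\]
Starting from $U^0=U_0$, let $U^n$ be given by Lemma~\ref{lem:step} with $W=U^{n-1}$, $I=((n-1)\tau,n\tau]$ and $\varepsilon=\tau^2$.
For $t\in[0,T]$, set $\Um(t):=U^{\lceil t/\tau\rceil}$ and $t_m:=\tau\lceil t/\tau\rceil$, so that $t_m\to t$ as $m\to\infty$.
Adding up the steps yields
\begin{equation}\label{eq:discrete}
L_{\Phi_i}(\Um)\Big|_s^t+\int_{s_m}^{t_m}G_{\Phi_i}(r,\Um(r))\de r\leq\tau(t_m-s_m)
\qquad\text{for }i\leq m\text{ and }0\leq s<t\leq T.
\end{equation}
The choice $i=1$ bounds the energy.
Indeed, by~\eqref{eq:lower}, the numbers $e_n:=\E(U^n)+1$ satisfy
$(1-c_1\tau)e_n\leq e_{n-1}+\tau^2\leq(1+\tau)e_{n-1}$.
Since $(1-x)^{-1}\leq\exp(2x)$ for $0\leq x\leq\frac12$, it follows that
\begin{equation}\label{eq:bound}
\E(\Um(t))+1\leq M:=(\E(U_0)+1)\exp\big((1+2c_1)T\big)\qquad\text{for all }m\text{ and }t.
\end{equation}
By~\ref{A2}, the elements $\Um(t)$ are thus uniformly bounded in $\V^*$.

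\subsubsection{Convergence of approximate solutions}

\begin{lemma}[Compactness]\label{lem:compact}
There are $U\in L^\infty_{w^*}(0,T;\V^*)\cap\BV([0,T];\Y^*)$ and $E\in\BV([0,T])$ such that, along a subsequence,
\begin{equation}\label{eq:convergence}
\Um(t)\stackrel{*}{\rightharpoonup}U(t)\ \text{ in }\V^*,
\qquad
\E(\Um(t))\to E(t)
\qquad\text{for all }t\in[0,T].
\end{equation}
If $\Y_0$ contains the open ball of radius $R$ around $0$, then for all $s<t$,
\begin{equation}\label{eq:variation}
R\,\|U(t)-U(s)\|_{\Y^*}\leq E(s)-E(t)+(c_RM+1)(t-s).
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$ and any $R>\|\Phi_i\|_\Y$.
By~\eqref{eq:lower}, \eqref{eq:discrete} and~\eqref{eq:bound}, the real functions
\begin{equation}\label{eq:monotone}
t\mapsto L_{\Phi_i}(\Um(t))-(c_RM+1)\,t_m,\qquad m\geq i,
\end{equation}
are nonincreasing and uniformly bounded.
By Helly's theorem, such a sequence has a subsequence that converges at every point.
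Along a diagonal subsequence, $L_{\Phi_i}(\Um(t))$ therefore converges for all $i$ and $t$.
For $i=1$ this defines $E(t)$, and by subtraction $\langle\Um(t),\Phi_i\rangle$ converges for all $i$.
As $\Y_0$ contains a ball, the span of the $\Phi_i$ is dense in $\Y$ and hence in $\V$.
Together with the bound in $\V^*$, this proves~\eqref{eq:convergence} with a bounded, weakly* measurable limit $U$.

The limit of~\eqref{eq:monotone} is nonincreasing, which means that $\langle U(s)-U(t),\Phi_i\rangle$ is at most the right-hand side of~\eqref{eq:variation}.
If $\Y_0$ contains the ball of radius $R$, the supremum over the $\Phi_i$ in this ball gives~\eqref{eq:variation}.
Its right-hand side is thus nonnegative, and it telescopes over any partition, so $E$ and $U$ have bounded variation.
\end{proof}

From~\eqref{eq:convergence} and~\ref{A2} we get $U(0)=U_0$, $E(0)=\E(U_0)$ and $\E(U)\leq E\leq M-1$ on $[0,T]$. We write
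\[
H_\Phi(r):=G_\Phi(r,U(r))+\K(\Phi)\big[\E(U(r))-E(r)\big].
\]

\begin{lemma}[Constant test functions]\label{lem:constant}
For all $\Phi\in\overline{\Y}_0$ and $0\leq s<t\leq T$,
\begin{equation}\label{eq:constant}
\big[E-\langle U,\Phi\rangle\big]\Big|_s^t+\int_s^tH_\Phi(r)\de r\leq0.
\end{equation}
Moreover, there is $a\in L^1(0,T)$ such that, for a.a.~$r$, we have $U(r)\in\D$ and
\begin{equation}\label{eq:continuity}
|H_\Phi(r)-H_\Theta(r)|\leq a(r)\|\Phi-\Theta\|_\Y+M|\K(\Phi)-\K(\Theta)|
\qquad\text{for all }\Phi,\Theta\in\Y.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:convergence} and~\ref{A4}, for a.a.~$r$ we have
\[
\liminf_{m\to\infty}G_{\Phi_i}(r,\Um(r))
=\liminf_{m\to\infty}\big[G_{\Phi_i}(r,\Um(r))+\K(\Phi_i)\E(\Um(r))\big]-\K(\Phi_i)E(r)
\geq H_{\Phi_i}(r).
\]
The integrands in~\eqref{eq:discrete} are bounded below by a constant independent of $m$, so Fatou's lemma gives~\eqref{eq:constant} for $\Phi=\Phi_i$.

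The case $\Phi_1=0$ shows that $\int_0^TG_0(r,U(r))\de r<\infty$.
Hence $U\in\D$ a.e., and $\Psi(\cdot,U)+c_1M$ has a majorant $a\in L^1(0,T)$.
Taking the supremum over $\|\Phi\|_\Y\leq1$ in~\eqref{eq:lower}, we find
\[
\|A(r,U(r))\|_{\Y^*}\leq\Psi(r,U(r))+c_1M\leq a(r)
\]
for a.a.~$r$, which implies~\eqref{eq:continuity}.
The left-hand side of~\eqref{eq:constant} is therefore continuous in $\Phi$, and the inequality extends from the $\Phi_i$ to $\overline{\Y}_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi\in\mathcal C^1([0,T];\Y)$ take values in $\dom\partial\E^*$, and hence in $\overline{\Y}_0$ by Lemma~\ref{lem:test}.
Fix $s<t$ and $k\in\N$, and set $r_j:=s+j(t-s)/k$.
We apply~\eqref{eq:constant} on $[r_{j-1},r_j]$ with the constant test function $\Phi(r_{j-1})$.
In the pairing with $U(r_j)$ we insert $\Phi(r_{j-1})=\Phi(r_j)-\int_{r_{j-1}}^{r_j}\partial_t\Phi\de r$.
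Summation over $j$ gives
\[
\big[E-\langle U,\Phi\rangle\big]\Big|_s^t
+\sum_{j=1}^k\int_{r_{j-1}}^{r_j}\langle U(r_j),\partial_t\Phi(r)\rangle+H_{\Phi(r_{j-1})}(r)\de r\leq0.
\]
Replacing $U(r_j)$ with $U(r)$ changes the sum by at most $\frac Tk\,|U|_{\mathrm{TV}([0,T];\Y^*)}\max\|\partial_t\Phi\|_\Y$.
Replacing $H_{\Phi(r_{j-1})}(r)$ with $H_{\Phi(r)}(r)$ changes it by $o(1)$ as $k\to\infty$, due to~\eqref{eq:continuity} and the uniform continuity of $\Phi$ and $\K\circ\Phi$.
This proves~\eqref{eq:envar}, so $(U,E)$ is a solution with $E(0)=\E(U_0)$.

It remains to consider $\delta=E(0)-E(0+)$. From~\eqref{eq:variation} we have
\[
0\leq R\limsup_{t\searrow0}\|U(t)-U_0\|_{\Y^*}\leq\delta.
\]
As noted in~\cite{ALR24}, one may add a nonnegative constant to $E$: passing to $E+\delta$ changes the left-hand side of~\eqref{eq:envar} by $-\delta\int_s^t\K(\Phi)\de r\leq0$.
Thus $(U,E+\delta)$ is a solution, and $(E+\delta)(0+)=\E(U_0)$.
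If $\E$ is superlinear, then $R$ is arbitrary.
In this case $U(t)\to U_0$ in $\Y^*$ as $t\searrow0$ and, by boundedness, also weakly* in $\V^*$.
Hence $\E(U_0)\leq\liminf_{t\searrow0}\E(U(t))\leq E(0+)$, that is, $\delta=0$.
\end{proof}

\section{Sharpness of the statement}\label{sec:examples}

In all three examples we take $\K=\tK=0$.
The first shows that, under the assumptions of~\cite{ELS26}, there need not be a solution with $E(0)=E(0+)=\E(U_0)$.
So the constant $\delta$ cannot be removed from Theorem~\ref{thm:main}.

\begin{example}[A forced initial jump]\label{ex:jump}
Let $\Y=\V=\R$, $\E(U)=\Psi(U)=|U|$, $A=0$ and $U_0=1$.
Then $\dom\partial\E^*=[-1,1]$, and all assumptions hold, with $\zeta=0$ in~\ref{A3}.
Let $(U,E)$ be a solution with $E(0)=1$.
For $\Phi\equiv1$ and $s=0$, inequality~\eqref{eq:envar} reads
\[
E(t)-U(t)+\int_0^t|U|\de r\leq0\qquad\text{for a.a.~}t.
\]
Since $E\geq|U|$, this forces $U=0$ and then $E=0$ almost everywhere. Hence $E(0+)=0\neq\E(U_0)$.
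\end{example}

The other two examples justify the conventions in Remark~\ref{rem:assumptions}.
In both, $\V=\ell^2$ and $\Y=\{\Phi\mid(k\Phi_k)_k\in\ell^2\}$, and all integer multiples of the unit vectors are admissible test functions.
Inserting them into~\eqref{eq:envar} shows that any solution satisfies $U(t)=U_0-\int_0^tA\de r$ componentwise for a.a.~$t$.

\begin{example}[The case $\alpha=0$]\label{ex:alpha}
Let $\E(U)=\frac12\sum_kk^{-2}U_k^2$, $\Psi(U)=-\sum_kk^{-2}U_k$ and $A\equiv-(1,1,\dots)\in\Y^*$.
Here $\zeta\in\partial\E^*(\Phi)$ means $\Phi_k=k^{-2}\zeta_k$, and all assumptions hold except $\alpha>0$.
A solution would have the components $U_k(t)=U_{0,k}+t$, which are not square summable. So no solution exists.
\end{example}

\begin{example}[Lower semicontinuity relative to $\D$]\label{ex:lsc}
Let $\E(U)=\frac12\|U\|_{\ell^2}^2$ and $A=0$, and let $\Psi=0$ on $\Y$ and $\Psi=\infty$ elsewhere.
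Then $G_\Phi=0$ on $\D=\Y$, so all assumptions hold if lower semicontinuity is required only in the relative topology of $\D$.
A solution would satisfy both $U(t)\in\Y$ and $U(t)=U_0$ for a.a.~$t$. So no solution exists for $U_0\in\ell^2\setminus\Y$.
\end{example}

\end{document}
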